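\documentclass[amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title{Sharp conditions for the failure of simultaneous block diagonalization
in the synchronization of random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that simultaneous block diagonalization (SBD) fails to reduce the
synchronization stability problem for broad classes of random networks. For an
arbitrary weighted two-layer network on $N$ nodes, adding random edges of
diverging mean degree to both layers produces a block of dimension $N-o(N)$.
Above total mean degree $(1+\epsilon)\log N$ only the trivial reduction remains.
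For Erd\H{o}s--R\'enyi layers both thresholds are sharp, and we find the limit
law in the critical window. We also prove that the reduction is trivial for
random regular layers, and for cluster synchronization with an assigned
equitable partition, at fixed degrees. In contrast, scale-free layers with
exponents below $11/5$ have a linear number of scalar blocks.
\end{abstract}

\maketitle

\section{Introduction}

Algorithms that bring several matrices to a common block diagonal form were
developed by Murota, Maehara and coworkers \cite{Murota,Maehara}. This
simultaneous block diagonalization (SBD) technique was brought to complete
synchronization by Irving and Sorrentino \cite{Irving} and to cluster
synchronization by Zhang and Motter \cite{ZhangMotter}. It takes the place of
the eigenvalue decomposition behind the master stability function
\cite{Pecora}, with each block giving an independent stability problem.

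Panahi, Amaya, Klickstein, Novello and Sorrentino \cite{Panahi} found
numerically, in reported examples with at most $50$ nodes, that on random
networks SBD usually does no better than a trivial transformation. Zhang
\cite{Comment} attributed this to an intrinsic irreducibility of such networks;
see also \cite{Reply}. We know of no proof of this irreducibility and no
determination of its range of validity. The closest rigorous work concerns a
single matrix. It includes simplicity of the spectrum \cite{TaoVu,LuhVu} and
controllability \cite{ORourke} for random adjacency matrices. Christoffersen,
Luh, Nguyen and Wang \cite{CLNW} proved simple spectrum and eigenvector
delocalization for the Erd\H{o}s--R\'enyi (ER) Laplacian at fixed edge
probability.

Here we prove the irreducibility and locate its thresholds. Theorem \ref{t:ER}
treats an arbitrary weighted network with added random edges and is sharp for ER
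layers. Theorem \ref{t:perm} is a criterion for irreducibility after a random
relabeling of the nodes, a linear analog of Dixon's theorem on random
permutations \cite{Dixon}. It applies at fixed degree and leads to Theorem
\ref{t:cluster} on the cluster model of \cite{Panahi}. Theorem \ref{t:SF} shows
that the observation of \cite{Panahi} on scale-free networks does not persist
for large $N$ when the exponents are close to $2$.

Sections \ref{s:sbd} and \ref{s:tools} contain the algebraic and probabilistic
background. Complete synchronization is treated in Sec.~\ref{s:complete} and
cluster synchronization in Sec.~\ref{s:cluster}. Section \ref{s:disc} discusses
the scope of the results and Sec.~\ref{s:concl} concludes.

\section{Simultaneous Block Diagonalization and Invariant Subspaces}
\label{s:sbd}

Given finitely many real symmetric $N\times N$ matrices, a subspace is
\emph{invariant} if each of them maps it into itself. Equivalently, its
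orthogonal projection commutes with all of them, and then its orthogonal
complement is invariant too. A \emph{block} is a minimal nonzero invariant
subspace. A finest SBD is an orthogonal decomposition of $\R^N$ into blocks. By
the Jordan--H\"older theorem the block dimensions do not depend on the
decomposition. We denote the largest by $Z$.

If $L$ is a linear combination of the matrices, every invariant subspace is
spanned by eigenvectors of $L$. In particular, the eigenvector of a simple
eigenvalue of $L$ lies in one block of any finest SBD.

We write $\one$ for the all-ones vector, $e_i$ for the coordinate vectors,
$\R^S$ for the vectors supported in $S$, and $X_{ST}$ for the submatrix with
rows $S$ and columns $T$. A \emph{level set} of a vector $x$ is a set
$\{i:x_i=c\}$. ``Whp'' means with probability tending to one as $N\to\infty$,
and $\omega(N)$ denotes a quantity with $\omega(N)/N\to\infty$.

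We will use one elementary rank bound. If $X$ has $k$ nonzero entries, at most
$D$ in each row and column, then
\begin{equation}\label{e:sparse}
\rank X\ge k/(2D^2).
\end{equation}
To see this, pick a nonzero entry, delete the rows meeting its column and the
columns meeting its row, and repeat. Each step deletes at most $2D^2$ nonzero
entries, and the chosen entries form a diagonal submatrix.

\section{Procedure to Exclude Invariant Subspaces}\label{s:tools}

An invariant subspace yields a solution of an overdetermined random linear
system. This section gives the tools that rule out such solutions.

Let $\xi_1,\dots,\xi_s$ be independent and identically distributed, each nonzero
with probability $r\le3/4$. Let $\theta(s)$ be the supremum of
$\PP(\sum_j\xi_jy_j=c)$ over all $c$ and all $y$ with no zero entry. Then
\begin{equation}\label{e:LO}
\theta(s)=O\big((sr)^{-1/2}\big),\qquad
1-\theta(s)\ge sr(1-r)^s\ \text{ if }sr\le1,\qquad
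1-\theta(s)\ge\frac{\min(1,sr)}{14}.
\end{equation}
The first bound is the Kolmogorov--Rogozin inequality \cite{Rogozin}, which for
uniform signs $\xi_j=\pm1$ gives $O(s^{-1/2})$. The second holds because the sum
is zero when all $\xi_j$ vanish and nonzero when exactly one does not. The third
follows from the second and $(1-r)^{1/r}>1/7$, after conditioning on all but
$\lfloor1/r\rfloor$ terms if $sr>1$.

The first lemma is the classical exposure of equations one at a time
\cite{Komlos,CostelloVu}.

\begin{lemma}\label{l:elim}
Let $U_0\supseteq U_1\supseteq\dots\supseteq U_n$ be random subspaces adapted to
a filtration, with $U_0$ fixed and $\dim U_0\le M$. Fix
$\mathcal G\subseteq U_0\setminus\{0\}$. Suppose that whenever $U_t$ meets
$\mathcal G$, the conditional probability of $U_{t+1}\ne U_t$ is at least
$\kappa$. Then
$\PP(U_n\cap\mathcal G\neq\emptyset)\le\PP(\Bin(n,\kappa)<M)$.
\end{lemma}

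\begin{proof}
Call step $t$ a success if $U_{t+1}\ne U_t$ or $U_t$ misses $\mathcal G$. The
number of successes stochastically dominates $\Bin(n,\kappa)$. If $U_n$ meets
$\mathcal G$, every success lowered the dimension and $U_n\ne0$, so there were
fewer than $M$ successes.
\end{proof}

The second lemma will be our main tool at fixed degree. Its telescoping step is
akin to the pinning argument for sparse random matrices \cite{Pinning}.

\begin{lemma}\label{l:match}
Let $R,R'$ be sets of size $n$. Let $\alpha_a$ $(a\in R)$ and $\beta_b$
$(b\in R')$ be linear maps from a space $U$ of dimension at most $M$ to a common
vector space. For a uniformly random bijection $\pi:R\to R'$, let $U_\pi$ be the
set of $x\in U$ with $\alpha_ax=\beta_{\pi(a)}x$ for all $a$. Then
\[
\EE\max_{x\in U_\pi}\dim\operatorname{span}\{\alpha_ax:a\in R\}
\le 2+20M/\sqrt n .
\]
\end{lemma}

\begin{proof}
Reveal the pairs $(a,\pi(a))$ in uniformly random order, and let $U_t$ be the
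solution space of the first $t$ equations. For some deterministic $t\le n/2$ we
have $\EE[\dim U_t-\dim U_{t+1}]\le u:=2M/n$. For $a,b$ unrevealed at time $t$
put $U_{ab}=(\alpha_a-\beta_b)U_t$. If $(a,b)$ is the next pair, the dimension
drops by $\dim U_{ab}$. Hence $\EE\dim U_{ab}\le u$ for independent uniform
unrevealed $a$ and $b$.

Choose unrevealed $a_0\in R$ and $b_0,b_1,\ldots\in R'$ uniformly, independently
of each other and of the rest of $\pi$. Set
\[
P_a=U_{ab_0},\qquad Q_b=U_{a_0b}+U_{a_0b_0},\qquad
V_j=Q_{b_1}+\dots+Q_{b_j},
\]
so that $\EE\dim V_j\le2ju$. For $x\in U_\pi$ and unrevealed $a$,
\[
\alpha_ax-\beta_{b_0}x=\beta_{\pi(a)}x-\beta_{b_0}x\in P_a\cap Q_{\pi(a)} .
\]
The dimension of $P_a\cap Q_{b_{j+1}}$ modulo $V_j$ is at most
$\dim(P_a\cap V_{j+1})-\dim(P_a\cap V_j)$. Summed over $0\le j<k$ and over $a$,
this has mean at most $\EE\sum_a\dim P_a\le nu$. For each $a$, the triples
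$(P_a,V_j,Q_{b_{j+1}})$ and $(P_a,V_j,Q_{\pi(a)})$ have the same conditional
law. So for $k=\lceil\sqrt n\rceil$ and some $j<k$,
\[
\EE\dim\Big(V_j+\sum_a(P_a\cap Q_{\pi(a)})\Big)
\le2ku+\frac{nu}{k}\le\frac{10M}{\sqrt n}.
\]
This space and the vector $\beta_{b_0}x$ span all the $\alpha_ax$ with $a$ among
the last $\lceil n/2\rceil$ indices of the order. Reversing the order gives the
same bound for the first $\lceil n/2\rceil$ indices.
\end{proof}

\section{Application to complete synchronization of networks with two types of
connections}\label{s:complete}

Consider identical oscillators coupled through two undirected layers with
weighted adjacency matrices $A^{(1)},A^{(2)}$,
\begin{equation}
\dot{\bm x}_i=\bm F(\bm x_i)-\sum_{k=1}^2\sum_{j=1}^N
L^{(k)}_{ij}\bm H^{(k)}(\bm x_j),\qquad
L^{(k)}=\sum_{e}A^{(k)}_e\,v_ev_e^T .
\end{equation}
Here $e=\{i,j\}$ runs over pairs of nodes and $v_e=e_i-e_j$. Perturbations of a
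synchronous solution $\bm x_s(t)$ obey
\begin{equation}
\dot{\bm z}=\Big[I\otimes D\bm F(\bm x_s)
-\sum_{k=1}^2L^{(k)}\otimes D\bm H^{(k)}(\bm x_s)\Big]\bm z ,
\end{equation}
which decouples along the blocks of $L^{(1)},L^{(2)}$. The line $\R\one$ is
always a block. The index of \cite{Panahi},
\begin{equation}
I_d=\frac{N-1-Z}{N-2},
\end{equation}
vanishes exactly when $\one^\perp$ is a single block.

\subsection{Performance of the SBD technique on networks with random edges}

Let $A^{(k)}=W^{(k)}+G^{(k)}$. The backgrounds $W^{(1)},W^{(2)}$ are arbitrary
deterministic real symmetric matrices, which may depend on $N$. The $G^{(k)}$
are adjacency matrices of independent ER graphs with edge probabilities $p_k$.
Zero backgrounds give ER layers. A shared ring lattice gives small-world layers
of Newman--Watts type \cite{NW}. Put
\[
\bar p_k=\min(p_k,1-p_k),\qquad d=N(\bar p_1+\bar p_2),\qquad
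p_*=\min(\bar p_1,\bar p_2).
\]

\begin{theorem}\label{t:ER}
(a) If $d\to\infty$ and $N^2p_*\to\infty$, then $I_d\to0$ in probability. For
zero backgrounds both conditions are also necessary.

(b) If $d\ge(1+\epsilon)\log N$ for a fixed $\epsilon>0$ and
$\liminf Np_*>0$, then $I_d=0$ whp.

(c) Let the backgrounds be zero, $\liminf Np_*>0$, and
$d-\log N\to\tau\in[-\infty,\infty]$. Then
\[
\PP(I_d=0)\to\exp(-e^{-\tau}).
\]
For finite $\tau$, $(N-2)I_d$ converges in law to a Poisson variable of mean
$e^{-\tau}$.
\end{theorem}

Replacing each weight $A^{(k)}_e$ by $1-A^{(k)}_e$ changes $L^{(k)}$ to
$NI-L^{(k)}$ on $\one^\perp$, so it preserves $Z$. It changes $(W^{(k)},p_k)$ to
$(-W^{(k)},1-p_k)$. We may therefore assume $p_2\le p_1\le1/2$.

We first study $L=L^{(1)}+L^{(2)}$, whose random part is $G=G^{(1)}+G^{(2)}$.
Call $e$ a \emph{single edge} if $G_e=1$. With $r=\PP(G_e\ne0)$ and
$p=\PP(G_e=1)$, we have
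\[
d/2\le Np\le Nr\le d,\qquad 1-e^{-d/N}\le r\le3/4 .
\]
In the next three lemmas $d\to\infty$, and $0<\eta\le1/100$ is fixed but
arbitrary.

Call a nonempty set $S$ \emph{silent} if some vector $y$ with support exactly
$S$ has $Ly$ constant outside $S$. A generic linear combination shows that a
union of silent sets is silent. Let $H$ be the union of the silent sets with at
most $N/4$ nodes.

\begin{lemma}\label{l:silent}
The following hold whp. (i) $|H|\le\eta N$. (ii) If $d\ge(1+\epsilon)\log N$,
then $H$ is empty. (iii) If the backgrounds vanish and
$\log N-O(1)\le d\le2\log N$, then every node of $H$ is isolated.
\end{lemma}

\begin{proof}
For $|S|=s$, the equations $(Ly)_i=c$, $i\notin S$, in the $s+1$ unknowns
$(y,c)$ have independent rows. Lemma \ref{l:elim} gives
\begin{equation}\label{e:silent}
\PP(S\text{ is silent})\le\PP\big(\Bin(N-s,1-\theta(s))\le s\big).
\end{equation}
For $\eta N\le s\le N/4$ this is at most $2^N\theta(s)^{N/2}=e^{-\omega(N)}$, so
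whp no silent set has size in this range. A union of smaller silent sets, formed
one set at a time, cannot jump over the range. This proves (i).

For (ii) and (iii) it now suffices to treat $s\le\eta'N$, for any constant
$\eta'>0$. Fix a small $\kappa>0$. If $s>\kappa/r$, the binomial in
\eqref{e:silent} has mean at least $\kappa N/28$ by \eqref{e:LO}. For small
$\eta'$, Chernoff's inequality bounds \eqref{e:silent} by $e^{-\kappa N/224}$,
and a union bound excludes these sets.

If $s\le\kappa/r$, the mean is at least $st$ with $t=(1-2\kappa)Nr$, so
\eqref{e:silent} is at most $(ete^{-t})^s$. In case (ii),
$t\ge(1+\epsilon/2)\log N$ for small $\kappa$, and
$\sum_{s\ge1}(Nete^{-t})^s\to0$. In case (iii), $t\ge0.9\log N$. This excludes
$s\ge\sqrt N$, where $\binom Ns\le(e\sqrt N)^s$.

It remains to treat $s<\sqrt N$ in case (iii). Whp all degrees are $O(\log N)$,
so some node outside $S$ has no neighbor in $S$, forcing $c=0$. Then no node
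outside a silent $S$ has exactly one neighbor in $S$. The expected number of
$s$-sets with this last property is
\[
\binom Ns\big(1-sr(1-r)^{s-1}\big)^{N-s}
\le\frac{(Ne^{-d+o(1)})^s}{s!}\le\frac{K^s}{s!}
\]
for a constant $K$. If such a set contains a nonisolated node, it has an internal
edge or an outside node with two neighbors in it. For fixed $s$ this costs a
further factor $O(r+Nr^2)=o(1)$. Dominated convergence in $s$ proves (iii).
\end{proof}

Call a vector \emph{spread} if all its level sets have fewer than $\eta N$ nodes.

\begin{lemma}\label{l:level}
Whp every eigenvector of $L$ is either spread or constant outside $H$.
\end{lemma}

\begin{proof}
Let $Lx=\lambda x$, let $T=\{i:x_i=c\}$, and put $S=T^c$ and $y=x-c\one$. Then
$y$ has support $S$ and $Ly=\lambda y+\lambda c\one$. If $|T|>3N/4$, then $S$ is
empty or silent, so $S\subseteq H$. It suffices to show that each fixed $T$ with
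$\eta N\le|T|\le3N/4$ occurs with probability $e^{-\omega(N)}$.

Form $n=\lfloor|T|/2\rfloor$ disjoint pairs $(i,i')$ in $T$. The vector $y$
vanishes nowhere on $S$ and solves
\begin{equation}\label{e:system}
(L_{SS}-\lambda)y\in\R\one,\qquad (Ly)_i=(Ly)_{i'}\ \text{ for every pair}.
\end{equation}
Condition on all of $G$ except the order of the two values $G_{ij},G_{i'j}$, for
each pair and each $j\in S$. (A similar shuffling of rows is used in
\cite{Cook}.) This fixes $L_{SS}$ and leaves the signs of the nonzero
differences $G_{ij}-G_{i'j}$ independent and uniform. The conditioned data have
the following two properties, except with probability $e^{-\omega(N)}$.

First, at least $n/2$ pairs have at least $d/32$ nonzero differences. Indeed,
these counts are independent binomials with mean at least $|S|p/2\ge d/16$, so
the failure probability is at most $2^ne^{-dn/256}$.

Second, every eigenvalue of $L_{SS}$ has multiplicity at most $n/8$. Given
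$G_{SS}$, only the diagonal of $L_{SS}$ is random. Its entries are independent,
with atoms of size at most $\theta(|T|)=o(1)$. If $\mu$ has multiplicity
$k>n/8$, there is a set $J\subseteq S$ of size $k$ such that the principal
submatrix of $L_{SS}-\mu$ on $S\setminus J$ is invertible and has zero Schur
complement. Then $\mu$ is an eigenvalue of the principal submatrix of $L_{SS}$
on $(S\setminus J)\cup\{\min J\}$. Given that submatrix there are at most $N$
choices of $\mu$, and each determines the other $k-1$ diagonal entries. The
total probability is at most $2^NN\theta(|T|)^{n/8-1}$.

Assume both properties and fix $\lambda$. The first condition in
\eqref{e:system} defines a space of dimension at most $n/8+1$. A given nowhere
vanishing $y$ satisfies the equation of each of the above $n/2$ pairs with
probability $O(d^{-1/2})$. By Lemma \ref{l:elim}, system \eqref{e:system} has a
nowhere vanishing solution with probability $e^{-\omega(N)}$.

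Finally, only $e^{O(N)}$ values of $\lambda$ need to be considered. Put
$y(z)=(L_{SS}-z)^{-1}\one$. Consider the coordinates of $y(z)$ and the at most
$n2^N$ possible pair equations evaluated at $y(z)$. Each is a rational function
of $z$ that vanishes identically or has at most $N$ zeros. Let $\Lambda$ consist
of these isolated zeros, the eigenvalues of $L_{SS}$, and one further real point
$\lambda_*$. This set depends only on the conditioned data. A solution at
$\lambda\notin\Lambda$ is a multiple of $y(\lambda)$, so the realized pair
equations vanish identically and no coordinate does. Then $y(\lambda_*)$ is a
nowhere vanishing solution as well. A union bound over $\Lambda$ completes the
proof.
\end{proof}

Call a pair $e$ \emph{flat} for $x$ if $v_e^Tx=0$. Whp,
\begin{equation}\label{e:flat}
\text{every spread vector has at most $\eta N^2$ flat pairs and at most
$2\eta pN^2$ flat single edges.}
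\end{equation}
Indeed, its level sets can be merged into at most $1+1/\eta$ groups of size at
most $2\eta N$, which contain at most $\eta N^2$ pairs. There are $e^{O(N)}$
such groupings. Each contains more than $2\eta pN^2$ single edges with
probability at most $e^{-\eta pN^2/3}=e^{-\omega(N)}$.

As in \cite{TaoVu}, information on eigenvectors now controls multiplicities.

\begin{lemma}\label{l:simple}
Whp $L$ has $N-o(N)$ simple eigenvalues.
\end{lemma}

\begin{proof}
Let $m_\lambda$ be the multiplicities and $f(G)=\sum_\lambda(m_\lambda-1)$,
summed over distinct eigenvalues. Say that $e$ \emph{misses} $\lambda$ if $v_e$
is orthogonal to its eigenspace. Let $u(G,e)$ be the total multiplicity of the
eigenvalues missed by $e$.

Suppose $Lx=\lambda x$ with $v_e^Tx\ne0$. If $(L+v_ev_e^T)x'=\lambda x'$,
pairing with $x$ gives $v_e^Tx'=0$. So the $\lambda$-eigenspace of
$L+v_ev_e^T$ has dimension $m_\lambda-1$ and is orthogonal to $v_e$. Hence,
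whenever $G_e=0$,
\begin{equation}\label{e:toggle}
f(G)\le u(G,e)+u(G+e,e).
\end{equation}
Whp the eigenspaces with no spread vector lie in $\R^H+\R\one$ and have total
dimension at most $\eta N+1$. Applying \eqref{e:flat} to one spread vector in
each of the others gives, whp,
\[
\sum_eu(G,e)\le2\eta N^3,\qquad\sum_{e:\,G_e=1}u(G,e)\le4\eta pN^3 .
\]
The exceptional event contributes $o(N^3)$ and $o(pN^3)$ to the means of these
sums, by $u\le N$ and the Cauchy--Schwarz inequality. Also
\[
\EE[u(G+e,e);\,G_e=0]=\frac{1-r}{p}\,\EE[u(G,e);\,G_e=1].
\]
Summing \eqref{e:toggle} therefore gives
$\EE[f(G)\,\#\{e:G_e=0\}]\le(6\eta+o(1))N^3$. Whp at least $N^2/10$ pairs have
$G_e=0$, and $\eta$ is arbitrary, so $\EE f(G)=o(N)$. At least $N-2f(G)$
eigenvalues are simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ER}]
(a) Lemma \ref{l:silent}(i) gives $|H|=o(N)$ whp. Take $\eta=1/100$ in the
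definition of spread. Condition on a $G$ that satisfies the preceding
conclusions and has at least $0.4pN^2$ single edges. Then $L$ has $N-o(N)$
simple eigenvalues with spread eigenvectors $\phi_1,\phi_2,\dots$

Let $\xi_e$ indicate that the single edge $e$ belongs to $G^{(2)}$. Given $G$,
these are independent with mean $q=p_2(1-p_1)/p\le1/2$, and $qp\ge p_2/2$. We
have
\[
\phi_1^TL^{(2)}\phi_b=\text{const}
+\sum_{e:\,G_e=1}\xi_e\,(v_e^T\phi_1)(v_e^T\phi_b).
\]
By \eqref{e:flat}, at least $pN^2/3$ coefficients are nonzero. By \eqref{e:LO},
the expression vanishes with probability $O((p_2N^2)^{-1/2})=o(1)$. When it is
nonzero, $\phi_1$ and $\phi_b$ lie in the same block. By Markov's inequality,
whp one block $V$ contains $N-o(N)$ of the $\phi_b$. Thus $I_d\to0$.

For the converse, take zero backgrounds. If $d$ is bounded along a subsequence,
a positive fraction of the nodes are isolated whp, and each gives a scalar
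block. If $N^2p_2$ is bounded along a subsequence, then with probability bounded
away from zero the second layer is empty and $I_d=1$.

(b), (c) Let $d\to\infty$ and $\liminf Np_2>0$. We show that whp $V^\perp$
contains no spread vector. For any fixed $\sigma>0$, whp $V^\perp$ lies in a sum
$Y$ of eigenspaces of $L$ with $\dim Y\le\sigma N$. Given $G$, there are at most
$\sum_{k\le\sigma N}\binom Nk$ such sums. Fix one. A spread $x\in V^\perp$ would
give a pair $(x,x')\in Y\times Y$ with $L^{(2)}x=x'$.

Let $J=\{1,\dots,\lfloor N/2\rfloor\}$. Whp all but $o(N)$ nodes of $J$ have at
least $Np/3$ single edges to $J^c$. For a spread $x$, by \eqref{e:flat} at most
$12\eta N$ of them have more than $Np/6$ flat single edges to $J^c$. So at least
$N/3$ nodes of $J$ have at least $Np/6$ single edges to $J^c$ that are not flat.
Call these nodes good for $x$.

Reveal all $\xi_e$ except those joining $J$ to $J^c$. The equations
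$(L^{(2)}x)_i=x'_i$, $i\in J$, now involve disjoint sets of unrevealed
variables. For $\lfloor N/3\rfloor$ steps, as long as a solution with spread $x$
survives, choose one and reveal the equation of an unused node that is good for
$x$. By \eqref{e:LO} that solution is eliminated with probability at least
$\min(1,Np_2/12)/14$, which is bounded below. Lemma \ref{l:elim}, with
$M=2\sigma N$, bounds the survival probability by $e^{-cN}$, with the same $c>0$
for all small $\sigma$. For small $\sigma$ the union bound over $Y$ succeeds.

By Lemma \ref{l:level} we conclude that $V^\perp\subseteq\R^H+\R\one$ whp. In
(b), $H$ is empty, so $Z=N-1$.

In (c), let $H_0$ be the set of isolated nodes of $G$. Both Laplacians
annihilate $\R^{H_0}+\R\one$, so this space is orthogonal to
$V=L^{(1)}V+L^{(2)}V$. In the range of Lemma \ref{l:silent}(iii) it follows that
whp
\[
Z=N-1-|H_0| .
\]
For finite $\tau$ we have $Nr=\log N+\tau+o(1)$, so $|H_0|$ is asymptotically
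Poisson with mean $e^{-\tau}$ \cite{Bollobas}. For $\tau=+\infty$, split into
subsequences. If $d\le2\log N$, then $H_0$ is empty whp, and otherwise (b)
applies. For $\tau=-\infty$, $H_0$ is nonempty whp \cite{Bollobas}, so $I_d>0$.
\end{proof}

\subsection{Performance of the SBD technique on randomly relabeled networks}

The previous argument needs a diverging degree. We now use only the randomness
of the node labels. Call a symmetric matrix $A$ with constant row sums
\emph{$\delta$-admissible} if
\begin{enumerate}
\item[(A1)] every eigenvalue has multiplicity at most $N^{1/8}$;
\item[(A2)] $\rank A_{S^cS}\ge\delta|S|$ whenever $|S|\le N/2$;
\item[(A3)] no eigenvector orthogonal to $\one$ has a level set with more than
$(1-\delta)N$ nodes.
\end{enumerate}
Below, $\delta>0$ is fixed, $\pi$ is a uniformly random permutation, and
$A^\pi_{ij}=A_{\pi(i)\pi(j)}$. The matrices commuting with $A$ form a space of
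dimension $\sum_\lambda m_\lambda^2$, which is at most $N^{9/8}$ under (A1).

\begin{theorem}\label{t:perm}
Let $A$ be $\delta$-admissible. Let $B$ be symmetric with constant row sums,
with $\rank B_{T^cT}\ge\delta N$ for some set $T$. Let $\mathcal N$ be a fixed
linear space of matrices commuting with $B$, of dimension $O(N^{9/8})$. Then whp
the only orthogonal projections $\Pi\in\mathcal N$ with $\Pi\one=0$ that commute
with $A^\pi$ are $0$ and the projection onto $\one^\perp$.

In particular, if $B$ also satisfies (A1), then whp $\one^\perp$ is a single
block of $A^\pi,B$.
\end{theorem}

The next lemma excludes small invariant subspaces.

\begin{lemma}\label{l:small}
Let $A$ be $\delta$-admissible. Let $\Phi,\Phi'$ be fixed matrices of the same
size with $N$ columns. Suppose that, for a set $J$ with $|J|\ge\delta N$, the
columns $J$ of $\Phi$ are linearly independent and those of $\Phi'$ are zero.
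Then whp $\Phi x\ne\Phi'x'$ for every eigenvector $x\perp\one$ of $A^\pi$ and
every linear combination $x'$ of at most $N^{0.87}$ eigenvectors of $A^\pi$.
\end{lemma}

\begin{proof}
Write $x_i=z_{\pi(i)}$ and $x'_i=z'_{\pi(i)}$, so that $z$ is an eigenvector of
$A$. Reveal $\pi$ outside $J$. This determines the set $\pi(J)$.

A level set of $z$ is the zero set of a vector in the sum of an eigenspace and
$\R\one$. A zero set in a space of dimension $k$ is determined by at most $k$ of
its members. Hence there are $e^{o(N)}$ such level sets in total. By (A3) and
Hoeffding's inequality, whp each has at most $(1-\delta/2)|J|$ elements in
$\pi(J)$. Assume this.

Fix the eigenvalues involved in $z$ and $z'$, in one of $e^{o(N)}$ ways. By
(A1), the pair $(z,z')$ then ranges over a space of dimension $O(N^{0.995})$.
The equation $\Phi x=\Phi'x'$ implies $z_{\pi(j)}=\ell_j(z,z')$ for $j\in J$,
with linear forms $\ell_j$ that are already known. Reveal $\pi(j)$ for
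$\lfloor\delta|J|/4\rfloor$ nodes $j\in J$, one at a time. For any pair with
$z\ne0$, at least $\delta|J|/4$ of the available images violate the next
equation. Lemma \ref{l:elim} with $\kappa=\delta/4$ bounds the survival
probability by $e^{-cN}$, and the union bound succeeds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:perm}]
For each $\pi$, let $\Pi$ be a projection violating the conclusion if there is
one, and $\Pi=0$ otherwise. We first show that $\Pi$ is close in rank to a
diagonal matrix.

Let $R$ be a uniform set of $n=\lceil N^{0.85}\rceil$ nodes, independent of
$\pi$. Condition on $R$ and on $\pi$ outside $R$. Let $\mathcal M$ be the space
of matrices commuting with $A$. On $\mathcal N\times\mathcal M$ define
\[
\alpha_a(Y,X)=(Y_{ia})_{i\notin R}\quad(a\in R),\qquad
\beta_b(Y,X)=(X_{\pi(i)b})_{i\notin R}\quad(b\in\pi(R)).
\]
We have $\Pi=X^\pi$ for some $X\in\mathcal M$, and $(\Pi,X)$ satisfies all the
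equations of Lemma \ref{l:match}. Therefore
\[
\EE\rank\Pi_{R^cR}=O(N^{9/8}/\sqrt n)=O(N^{0.7}).
\]
Choose $a\in R$ uniformly and put $R_0=R\setminus\{a\}$. Except with probability
$O(N^{-0.15})$, column $a$ of $\Pi_{R^cR}$ is a combination of the other
columns, and then
\begin{equation}\label{e:column}
\Pi e_a\in\Pi\R^{R_0}+\R^{R_0}+\R e_a .
\end{equation}
Given $R_0$ and $\pi$, the node $a$ is uniform outside $R_0$. So
\eqref{e:column} fails for $O(N^{0.85})$ nodes on average. Hence whp there is a
diagonal matrix $\Delta$ with $\rank(\Pi-\Delta)\le\rho:=N^{0.86}$.

Since $\Pi^2=\Pi$, the matrix
$\Delta^2-\Delta=\Delta(\Delta-\Pi)+(\Delta-\Pi)(\Pi-I)$ has rank at most
$2\rho$. So $\rank(\Pi-E)\le3\rho$, where $E$ is the coordinate projection onto
$S=\{i:\Delta_{ii}=1\}$. As $\Pi$ commutes with $A^\pi$,
\[
2\rank A^\pi_{S^cS}=\rank(EA^\pi-A^\pi E)\le6\rho .
\]
By (A2), $\min(|S|,|S^c|)\le3\rho/\delta$.

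Consequently, if $\Pi$ violates the conclusion, then either its range or the
complement of its range in $\one^\perp$ is a nonzero subspace of dimension
$O(\rho)$. This subspace is invariant under $A^\pi$ and $B$. It contains an
eigenvector $x$ of $A^\pi$, and $x'=Bx$ is a combination of $O(\rho)$
eigenvectors. Apply Lemma \ref{l:small} with $\Phi$ and $\Phi'$ the rows $T^c$
of $B$ and of the identity, and with $J\subseteq T$ indexing independent columns
of $B_{T^cT}$. It shows that whp no such pair exists.

For the last assertion, take $\mathcal N$ to be all matrices commuting with $B$.
\end{proof}

\begin{lemma}\label{l:regular}
For fixed $D\ge3$ there is $\delta>0$ such that the adjacency matrix of a
uniformly random $D$-regular graph is $\delta$-admissible whp.
\end{lemma}

\begin{proof}
Huang, McKenzie and Yau \cite[Theorem 1.1]{HMY} proved that whp the ordered
eigenvalues of $A/\sqrt{D-1}$ satisfy
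\[
|\lambda_i-\bar\lambda_i|\le N^{-2/3+o(1)}\min(i,N-i+1)^{-1/3},
\qquad 2\le i\le N,
\]
where the $\bar\lambda_i$ are the quantiles of the Kesten--McKay law. That law
has a positive density with square-root edges, so consecutive quantiles are a
distance of order $N^{-2/3}\min(i,N-i+1)^{-1/3}$ apart. All multiplicities are
therefore $N^{o(1)}$, which gives (A1).

There are constants $c,c'>0$ such that whp every set $S$ with $|S|\le N/2$ has
at least $c|S|$ boundary edges \cite{Isoperimetric}, and every set $S$ with
$|S|\le c'N$ spans at most $1.1|S|$ edges \cite[Theorem 4.16]{HLW}. The first
property gives connectivity and, with \eqref{e:sparse}, (A2).

For (A3), let an eigenvector $x\perp\one$ differ from a constant $b$ exactly on
$S$, with $|S|<\delta N$. Its eigenvalue $\lambda$ is not $D$, by connectivity.
For small $\delta$ some node outside $S$ has no neighbor in $S$, so
$\lambda b=Db$ and $b=0$. Every outside neighbor of $S$ therefore has at least
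two neighbors in $S$. If $S$ has $k$ internal and $k'$ boundary edges, then $S$
and its neighbors number at most
$(2k+k')/3+k'/2\le\frac56(k+k')$, and they span at least $k+k'$ edges. This
contradicts the second property when $(D+1)\delta\le c'$.
\end{proof}

The law of a random regular graph is invariant under relabeling, and its
Laplacian is $DI-A$. Theorem \ref{t:perm} thus gives the following.

\begin{corollary}\label{c:regular}
For two independent random regular layers with fixed degrees at least $3$,
$I_d=0$ whp.
\end{corollary}

\subsection{Performance of the SBD technique on scale-free networks}

Let the layers be independent configuration models \cite{Molloy}. In layer $k$
the degrees are independent, with probability $f_k(j)\propto j^{-\gamma_k}$ of
degree $j\ge3$, where $\gamma_k>2$. (One degree is increased by one if the sum
is odd.) Multiple edges may be kept as weights or erased. This is the minimum
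degree used in \cite{Panahi}, where $I_d=0$ was found for almost all exponents
at $N=50$.

\begin{theorem}\label{t:SF}
Suppose that
\begin{equation}\label{e:SF}
\frac{\gamma_1-2}{\gamma_1-1}+\frac{\gamma_2-2}{\gamma_2-1}<\frac13,
\end{equation}
which for equal exponents means $\gamma<11/5$. Then there is $c>0$ such that whp
the finest SBD has at least $cN$ scalar blocks and $I_d\ge c$.
\end{theorem}

\begin{proof}
Fix a small $\epsilon>0$. Call a node a hub of layer $k$ if its degree there is
at least $\epsilon^{-1/(\gamma_k-1)}$. By the law of large numbers there are
$O(\epsilon N)$ hubs whp. The fraction of the half-edges of layer $k$ that they
carry converges to a number $h_k$ of order
$\epsilon^{(\gamma_k-2)/(\gamma_k-1)}$.

Let $S$ be the set of nodes that, in each layer, have degree $3$ and three
distinct hubs of that layer as neighbors. Revealing the partners of the
half-edges at one node, and at two nodes, gives the first two moments of $|S|$.
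They show that $|S|/N\to f_1(3)f_2(3)h_1^3h_2^3$ in probability. By
\eqref{e:SF}, this limit is of order $\epsilon^a$ with $a<1$. So for small
$\epsilon$, whp $|S|$ exceeds the total number of hubs by $2cN$, for some $c>0$.

For $x\in\R^S$, the vector $A^{(k)}x$ is supported on the hubs of layer $k$.
Hence $A^{(1)}x=A^{(2)}x=0$ on a subspace of $\R^S$ of dimension at least $2cN$.
On that subspace $L^{(1)}x=L^{(2)}x=3x$, so it splits into scalar blocks.
\end{proof}

A similar excess of nodes over their available neighbors obstructs structural
controllability in a single layer \cite{Liu}.

\section{Application to cluster synchronization}\label{s:cluster}

Now let $\dot{\bm x}_i=\bm F(\bm x_i)+\sum_jA_{ij}\bm H(\bm x_j)$, and let the
network have an equitable partition into $C$ clusters. Write $E_c$ for the
diagonal indicator matrix of cluster $c$. Perturbations of a cluster synchronous
solution $\bm x^s_1,\dots,\bm x^s_C$ obey
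\begin{equation}
\dot{\bm z}=\sum_{c=1}^C\big[E_c\otimes D\bm F(\bm x^s_c)
+AE_c\otimes D\bm H(\bm x^s_c)\big]\bm z ,
\end{equation}
which decouples along the blocks of $A,E_1,\dots,E_C$ \cite{ZhangMotter}. The
vectors that are constant on each cluster form an invariant subspace. So does
their orthogonal complement $\mathcal T$, the transverse space. For $N\ge2C$,
the index of \cite{Panahi} is
\begin{equation}
I_{cs}=\frac{N-C-Z}{N-C}.
\end{equation}

\subsection{Random networks with an assigned equitable partition}

We use the construction of \cite{Panahi} with uniform wiring. Fix $C\ge2$,
positive integers $\nu_1\le\dots\le\nu_C$, and intra-cluster degrees $D_c$.
Cluster $c$ has $N_c=n\nu_c$ nodes, with $N_cD_c$ even and $n\to\infty$. Each
node of cluster $c$ has
\[
d_{cc'}=\frac{N_{c'}}{\gcd(N_c,N_{c'})}=\frac{\nu_{c'}}{\gcd(\nu_c,\nu_{c'})}
\]
neighbors in cluster $c'\ne c$. The submatrices $A_{cc}$ and $A_{cc'}$, $c<c'$,
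are independent and uniform among simple graphs with these degrees. All degrees
stay fixed as the network grows.

\subsection{Performance of the SBD technique on these networks}

\begin{theorem}\label{t:cluster}
If all $D_c\ge3$, then whp $\mathcal T$ is a single block, so $Z=N-C$ and
$I_{cs}=0$. The same holds for any deterministic wiring between the clusters
that has these degrees and satisfies $\rank A_{12}=N_1$.
\end{theorem}

\begin{proof}
The random wiring has $\rank A_{12}=N_1$ whp. If $d_{21}=1$, its rows have
disjoint supports. Otherwise $d_{12}>d_{21}\ge2$, because the two degrees are
coprime. In that case we use the theorem of Brito, Dumitriu and Harris
\cite{BDH} that the biadjacency matrix of a uniform biregular bipartite graph
with fixed unequal degrees has full rank whp. It thus suffices to prove the
second statement. By Lemma \ref{l:regular}, whp every $A_{cc}$ is connected and
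$\delta$-admissible, and we may decrease $\delta$ as needed.

Condition on $A_{22}$ and put $B=A_{12}(I+A_{22})A_{21}$. This matrix is
symmetric and nonnegative, with constant row sums and boundedly many nonzero
entries per row. Its graph is connected, because $A_{22}$ is connected and each
node of either cluster has a neighbor in the other. Two-coloring a spanning tree
gives a cut with at least $N_1-1$ nonzero entries. By \eqref{e:sparse}, this cut
has rank at least $\delta N_1$.

Let $\mathcal N$ be the space of matrices $X$ that commute with $B$ and satisfy
$XA_{12}=A_{12}Y$ for some $Y$ commuting with $A_{22}$. Since $A_{12}$ has a
right inverse, $X$ is a linear function of $Y$. Hence
$\dim\mathcal N\le N_2^{9/8}=O(N_1^{9/8})$. The law of $A_{11}$ is invariant
under relabeling, so Theorem \ref{t:perm} applies to $A_{11}$, $B$ and
$\mathcal N$.

For $c\ge2$, Eq.~\eqref{e:sparse} gives $\rank A_{1c}\ge\delta N_c$. Lemma
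\ref{l:small}, with $\Phi=A_{1c}$ and $\Phi'=0$, shows that whp $\ker A_{1c}$
contains no eigenvector of $A_{cc}$ orthogonal to $\one$.

Assume these conclusions, and let $\Pi$ project onto an invariant subspace of
$\mathcal T$. It commutes with the $E_c$, so $\Pi=\bigoplus_c\Pi_c$, with
\[
\Pi_c\one=0,\qquad \Pi_cA_{cc'}=A_{cc'}\Pi_{c'}\quad\text{for all }c,c'.
\]
Thus $\Pi_1\in\mathcal N$, and $\Pi_1$ commutes with $A_{11}$. So $\Pi_1$ is
zero or the projection onto $\one^\perp$. Passing to the complement in
$\mathcal T$ if necessary, we may assume $\Pi_1=0$. Then $A_{1c}\Pi_c=0$ for
$c\ge2$. The range of $\Pi_c$ is invariant under $A_{cc}$ and lies in
$\ker A_{1c}\cap\one^\perp$, so it is zero. Hence $\Pi=0$.
\end{proof}

Some condition on the $D_c$ is needed. If $C=2$, $D_2=0$ and $N_2>N_1$, then
$\ker A_{12}$ yields at least $N_2-N_1$ scalar blocks.

\section{Discussion}\label{s:disc}

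The exchange in \cite{Panahi,Comment,Reply} concerned whether the lack of
reduction is a fault of the technique or a property of the networks. Our
theorems show that the invariant subspaces do not exist. No constant change of
the node coordinates, however it is computed, gives these matrices smaller
common blocks.

The theorems also refine the numerical picture. In \cite{Panahi} the index for
ER layers was positive near the perimeter of the $(p_1,p_2)$ square. Theorem
\ref{t:ER}(a) shows that one very sparse or very dense layer is not enough for
large $N$. The index fails to tend to zero only if both layers lie within
$O(1/N)$ of the ends of their range, or if one layer is within a bounded
expected number of edges of being empty or complete. Conversely, Theorem
\ref{t:SF} shows that independent layers without isolated nodes can be
reducible. Its constant $c$ may be very small, so it is consistent with the
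observations at $N=50$.

We have not settled the Watts--Strogatz rewiring model at fixed degree,
scale-free layers outside the region \eqref{e:SF}, or the limit of $I_d$ for ER
layers of bounded mean degree.

\section{Conclusions}\label{s:concl}

We have proved the failure of SBD reported in \cite{Panahi} for ER layers and
for random networks with an assigned equitable partition, and extended it to
random regular layers and to arbitrary weighted networks with added random
edges. For ER layers there are two sharp thresholds. The reduction becomes
negligible when the total mean degree diverges, and it becomes exactly trivial
at total mean degree $\log N$, where isolated nodes are the last source of extra
blocks. Sufficiently heterogeneous scale-free layers are an exception, as they
retain a linear number of scalar blocks.

\end{document}
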